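\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem~\ref{thm:sharp}}
\newtheorem*{thmB}{Theorem~\ref{thm:shape}}
\newtheorem*{thmC}{Theorem~\ref{thm:none}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[The isoperimetric problem for helicity on $S^3$]{The isoperimetric problem for helicity on large subdomains of the three-sphere}
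\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which subdomain of the three-sphere, of a given volume, carries the fluid flow with the most helicity for its energy. When the complement of the subdomain has small volume $\eps$, we show that the best ratio of helicity to energy is
$\frac12-\frac{\eps}{4\pi^2}+\frac{\eps^2}{4\pi^4}\log\frac1\eps+O(\eps^2)$.

We also find the limiting shape. The complement of a nearly optimal subdomain is a needle along one half of a great circle, with cross-sectional area proportional to $\cos^2 s$. From this we prove that no subdomain with Lipschitz boundary is optimal. This establishes, on the three-sphere and for this range of volumes, the nonexistence of smooth optimal domains that Cantarella, DeTurck, Gluck and Teytel conjectured in Euclidean space. We end by comparing the optimum with solid tori and with the exterior of a ball.
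\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a divergence-free vector field on a region $\Omega$, tangent to its boundary; such fields are called \emph{fluid knots}. If $BS(V)$ is the magnetic field that the Biot-Savart law assigns to the current $V$, then the \emph{helicity} of $V$ is
\begin{equation}
H(V)=\int_\Omega V\cdot BS(V)\,dx .
\end{equation}
It measures the average linking of the flowlines \cite{arnold,moffatt}, and it bounds the energy $\|V\|^2=\int|V|^2$ from below. The best constant in that bound is
\[
h(\Omega)=\sup\big\{H(V)/\|V\|^2 : V\neq0 \text{ a fluid knot on }\Omega\big\}.
\]
How should a region of given volume be shaped to make $h(\Omega)$ as large as possible? Is there a best shape at all? We take up these questions for subdomains that fill most of the unit sphere $S^3$. Since reflections reverse the sign of helicity, nothing is lost by considering $H$ rather than $|H|$.

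\subsection{The isoperimetric problem for helicity}

Cantarella, DeTurck, Gluck and Teytel \cite{cdgt} posed this problem in $\mathbf R^3$. They showed that on a smooth optimal domain the best field has constant nonzero length along the boundary, so that the boundary consists of tori. They conjectured that no smooth domain is optimal and that the best shape is singular. Gerner proved that optimal domains exist under a uniform ball condition \cite{gerner-ball}, and he excluded certain tori \cite{gerner-non}. The existence question itself is recorded as open in \cite{gerner-non}. For the companion problem of minimizing the first eigenvalue of curl, see \cite{egp,ep,gerner-curl}.

DeTurck and Gluck \cite{dg} constructed the Biot-Savart operator on $S^3$, and Parsley \cite{parsley} developed it on subdomains. He bounded helicity in terms of volume and tested the bound on solid tori. He also proposed the exterior of a ball in a large sphere as a model for the exterior of the sun, which is a subdomain of the kind studied here. Write
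\[
h_*(\eps)=\sup\{h(\Omega):\ \Omega\subset S^3,\ \vol(S^3\setminus\Omega)=\eps\}.
\]
As $\eps\to0$, Parsley's bound tends to $4/\pi$, whereas $h(S^3)=\frac12$. The best upper bound we know of comes from the sharp curl-Sobolev inequality of Wang and Zhang \cite{wz}. With H\"older's inequality it gives
\[
h_*(\eps)\le\tfrac12\big(1-\tfrac{\eps}{2\pi^2}\big)^{1/3}=\tfrac12-\tfrac{\eps}{12\pi^2}+O(\eps^2).
\]

Three features of the problem shape our approach.
\begin{itemize}
\item The first variation cannot exclude smooth optimal domains by itself. The rotationally symmetric solid tori in $S^3$ carry invariant eigenfields, and these have constant length on the boundary.
\item A fluid knot can be split into many thin strands, so a maximizing sequence of subdomains may converge to a density rather than to a set.
\item To first order in $\eps$, all thin holes aligned with a Hopf field are equally good. The shape is decided by a logarithmic term of second order.
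\end{itemize}

\subsection{Summary of the main results}

Section~\ref{sec:background} collects background and enlarges the class of subdomains to a class of densities in which the supremum is attained. In section~\ref{sec:bound} we reduce the problem to a scalar one and find the sharp constant.

\begin{thmA}
As $\eps\to0$,
\[
h_*(\eps)=\frac12-\frac{\eps}{4\pi^2}+\frac{\eps^2}{4\pi^4}\log\frac1\eps+O(\eps^2).
\]
\end{thmA}

Section~\ref{sec:properties} describes the optimal shape. View $S^3\subset\mathbf C^2$, let $U$ be the Hopf field generating $z\mapsto e^{it}z$, and put
\[
\Gamma=\{(e^{is},0):|s|\le\pi/2\},\qquad \nu_*=\tfrac2\pi\cos^2s\;ds\quad\text{on }\Gamma .
\]
A subdomain is encoded by the characteristic function $\rho$ of its complement. A \emph{pair} consists of such a $\rho$, or a more general density, together with a field (Definition~\ref{def:pair}).

\begin{thmB}
Let $(\rho_j,V_j)$ be pairs of mass $\eps_j\to0$ whose quotients are at least $h_*(\eps_j)-o(\eps_j^2\log\frac1{\eps_j})$. After rotating them and scaling the fields, $V_j\to U$ in $L^2$ and $\rho_j/\eps_j\to\nu_*$ weakly as measures. If the pairs are optimal, then $\supp\rho_j\to\Gamma$ in the Hausdorff distance.
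\end{thmB}

So the hole does not close up along the Hopf fiber; it stops halfway. An optimal hole that stops cannot have a regular boundary, and this gives our main theorem.

\begin{thmC}
There is an $\eps_0>0$ such that, for $0<\eps<\eps_0$, no subdomain of $S^3$ with Lipschitz boundary and volume $2\pi^2-\eps$ maximizes $h$ among subdomains of that volume. In particular, no smooth subdomain does.
\end{thmC}

Our method needs $\eps$ to be small, and we do not compute $\eps_0$. The Euclidean conjecture of \cite{cdgt} is not settled here. Nor do we decide whether the optimal density is the characteristic function of a singular set. Section~\ref{sec:examples} contains two examples.

\section{Background on helicity and the Biot-Savart operator}\label{sec:background}

By a \emph{subdomain} we mean a compact three-dimensional submanifold of $S^3$ that lies locally above a Lipschitz graph. We write $v_0=2\pi^2$ for the volume of $S^3$, $\alpha(x,y)$ for distance, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Throughout, $\eps$ is small and
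\[
L=\log(1/\eps).
\]
Constants $C$ are independent of $\eps$.

\subsection{The spectrum of curl}

The $L^2$ vector fields on $S^3$ are the orthogonal sum of the gradients and the space $K$ of divergence-free fields. Let $P$ be the projection onto gradients. The fluid knots on $\Omega$ are the fields in $K$ that vanish outside $\Omega$. The operator $BS$ is compact and self-adjoint, vanishes on gradients, and inverts curl on $K$ \cite{dg,parsley}.

The eigenvalues of curl on $K$ are $\pm2,\pm3,\dots$ (see \cite{bar}). The eigenspace $\HH$ for $+2$ consists of the right-invariant fields. These are Killing fields, and any two of them have constant dot product. Each unit field $U\in\HH$ generates $z\mapsto e^{it}z$ in suitable complex coordinates, and rotations permute the unit fields transitively. The orbits of $U$ are the fibers of a Hopf fibration over the two-sphere of radius $\frac12$. We write $Uf$ for the derivative of a function $f$ along $U$.

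Let $\Pi$ be the projection onto $\HH$, and let $K'$ be the orthogonal complement of $\HH$ in $K$. Then
\begin{equation}\label{eq:gap}
q(W):=\|W\|^2-2H(W)\ge\tfrac13\|W\|^2\qquad\text{for }W\in K'.
\end{equation}
For $2\le\lambda\le\frac52$, let $R_\lambda$ equal $\lambda(\curl-\lambda)^{-1}$ on $K'$ and vanish on the orthogonal complement of $K'$. Put
\[
T_\lambda=P-R_\lambda,\qquad R=R_2,\qquad T=T_2 .
\]
By the spectral description, $T_\lambda$ is self-adjoint and uniformly bounded on $L^2$ and on the Sobolev space $W^{2,2}$. Also $\|T_\lambda-T\|\le C(\lambda-2)$ on $L^2$.

\subsection{Integral kernels}

Let $G$ invert $-\Delta$ on functions of mean zero and vanish on constants. Its kernel is $\frac{1}{4\pi^2}(\pi-\alpha)\cot\alpha$ plus a constant, so $G(x,y)=\frac1{4\pi|x-y|}+O(1)$. For a bounded function $f\ge0$, define
\[
X(f)=\iint\frac{f(x)f(y)}{\alpha(x,y)}\,dx\,dy=4\pi\ip{f}{Gf}+O\Big(\big(\textstyle\int f\big)^2\Big).
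\]
Note that $X$ is monotone in $f$ and that $(\int f)^2\le\pi X(f)$. From $\int\alpha(x,z)^{-2}\alpha(z,y)^{-2}dz\le C\alpha(x,y)^{-1}$ we get
\begin{equation}\label{eq:riesz}
\Big\|\int\alpha(\cdot,y)^{-2}f(y)\,dy\Big\|^2\le CX(f).
\end{equation}

\begin{lemma}\label{lem:kernels}
Uniformly in $\lambda$, the operator $T_\lambda$ is a singular integral operator with kernel $O(\alpha^{-3})$. The operator $R_\lambda$ has kernel $O(\alpha^{-2})$ and takes bounded fields to continuous ones. If $|Z|\le f$ and $U\in\HH$ is a unit field, then
\[
\|R_\lambda Z\|^2\le CX(f),\qquad |\ip{fU}{R_\lambda(fU)}|\le CX(f).
\]
\end{lemma}

\begin{proof}
We have $P=-\nabla G\operatorname{div}$. By \cite[Theorem 2]{dg},
\[
BS(V)(y)=\int\tilde V(x)\times\nabla_y\phi\,dx,\qquad \phi=-\tfrac1{4\pi^2}(\pi-\alpha)\csc\alpha,
\]
where $\tilde V(x)$ is $V(x)$ parallel transported to $y$. This kernel is $O(\alpha^{-2})$. Since $\tilde U(x)-U(y)=O(\alpha)$, we have $U(y)\cdot(\tilde U(x)\times\nabla_y\phi)=O(\alpha^{-1})$.

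With $M=\lambda(BS-\frac12\Pi)$, the spectral description gives
\[
R_\lambda=M+M^2+M^3+M^4+M^2R_\lambda M^2 .
\]
The kernel of $M^2$ is $O(\alpha^{-1})$, hence square integrable in each variable, so the last term has a bounded kernel. Thus $R_\lambda-\lambda BS$ has kernel $O(\alpha^{-1})$, and the estimates follow with \eqref{eq:riesz}. Continuity holds because $M$ maps $L^\infty$ to $C^0$ and $M^2$ maps $L^2$ to $C^0$.
\end{proof}

For $x,y\in S^3\subset\mathbf C^2$, write $x_1\bar y_1+x_2\bar y_2=e^{i\omega}\cos\delta$ with $0\le\delta\le\pi/2$. Then $\delta$ is the distance between the fibers through $x$ and $y$. The set $\{y:\delta(x,y)<r\}$ has volume $v_0\sin^2r$, and
\[
|x-e^{it}y|^2=2-2\cos\delta\,\cos(t-\omega).
\]
The reciprocal of $|x-e^{it}y|$ has integral $2\log\frac1\delta+O(1)$ over $t$, and the angle between $t$ and $\omega$ is at most $C|x-e^{it}y|$. So for a Lipschitz function $b$ on the circle,
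\begin{equation}\label{eq:fiber}
\int_0^{2\pi}G(x,e^{it}y)\,b(t)\,dt=\frac{b(\omega)}{2\pi}\log\frac1\delta+O(\|b\|_{\rm Lip}).
\end{equation}

\subsection{Densities}

We relax the problem in the manner that is standard in optimal design; see Kohn and Strang \cite{ks}.

\begin{definition}\label{def:pair}
A \emph{density of mass $\eps$} is a function $\rho:S^3\to[0,1]$ with $\int\rho=\eps$. We always write $\theta=1-\rho$. A \emph{pair} $(\rho,V)$ consists of a density and a nonzero $V\in K$ such that
\[
E_\rho(V)=\int|V|^2/\theta<\infty\qquad(\text{with }0/0=0).
\]
Its \emph{quotient} is $H(V)/E_\rho(V)$. A pair is \emph{optimal} if its quotient is the largest among pairs of its mass.
\end{definition}

A fluid knot on $\Omega$ forms a pair with $\rho=1_{S^3\setminus\Omega}$.

\begin{proposition}\label{prop:relax}
Optimal pairs exist, and their quotient is $h_*(\eps)$. This number does not change if only smooth subdomains are admitted.
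\end{proposition}

\begin{proof}
The functional $E_\rho(V)=\sup_{A\in C^0}\int(2V\cdot A-\theta|A|^2)$ is jointly convex and weakly lower semicontinuous. It dominates $\|V\|^2$, and $H$ is weakly continuous. A constant density with a Hopf field has positive quotient. So an optimal pair $(\rho,V)$ exists, and it remains to approximate its quotient by smooth subdomains.

We make three changes, each of which lowers the quotient by an arbitrarily small amount at most. First replace $\theta$ by $(1-\gamma)\theta+\gamma^2$ with $\gamma$ small. Now $\theta\ge\gamma^2$ and $\int\theta<v_0-\eps$. Next replace $V$ by a finite sum of curl eigenfields. It is then real analytic, so its zero set is null. Choose finitely many disjoint balls, covering all but a small volume, in each of which $\iota_V\!\vol=dp\wedge dp'$ for smooth functions $p,p'$ with $dp\ne0$. Finally change $\theta$ slightly in $L^1$, keeping $\gamma^2\le\theta\le1$, so that it is smooth and equals $1$ outside a compact subset of these balls.

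In each ball put
\[
p_j=\tfrac1j\big(\lfloor jp\rfloor+\min\{1,\{jp\}/\theta\}\big),
\]
where $\{\cdot\}$ is the fractional part. This function is Lipschitz and equals $p$ where $\theta=1$. Define $V_j\in K$ by $\iota_{V_j}\!\vol=dp_j\wedge dp'$ in the balls and $V_j=V$ elsewhere. Let $F_j$ be the closed set obtained by removing from $S^3$ the points of the balls where $\{jp\}>\theta$. Then $V_j=1_{F_j}(V/\theta+O(1/j))$, and $1_{F_j}\to\theta$ weakly. Hence
\[
H(V_j)\to H(V),\qquad \|V_j\|^2\to E_\rho(V),\qquad \vol F_j\to\textstyle\int\theta<v_0-\eps .
\]
For large $j$, the complement of $F_j$ contains finitely many disjoint closed balls of total volume exactly $\eps$. Removing their interiors from $S^3$ leaves a smooth subdomain on which $V_j$ is a fluid knot.
\end{proof}

\begin{proposition}\label{prop:EL}
Let $(\rho,V)$ be optimal and put $\lambda=1/h_*(\eps)$. There are a function $g\in W^{1,2}(S^3)$ and a constant $c\ge0$ such that the field $A=\lambda BS(V)+\nabla g$ satisfies, almost everywhere,
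\[
V=\theta A,\qquad |A|\ge c\ \text{ where }\theta>0,\qquad |A|\le c\ \text{ where }\rho>0 .
\]
\end{proposition}

\begin{proof}
For any $L^2$ field $W$, let $E_*(W)$ be the infimum of $E_{\rho'}(W)$ over densities $\rho'$ of mass $\eps$. This functional is convex and comparable to $\|W\|^2$, hence continuous. On $K$ we have $E_*\ge\lambda H$, with equality at $V$, and $E_*(V)=E_\rho(V)$. So $2\lambda\ip{BS(V)}{\cdot}$ is dominated on $K$ by the directional derivative of $E_*$ at $V$. The Hahn-Banach theorem gives a field $A$, with $A-\lambda BS(V)$ orthogonal to $K$, such that
\[
E_*(W)\ge E_*(V)+2\ip{A}{W-V}\qquad\text{for all }W .
\]
Note that $\ip AV=\lambda H(V)=E_\rho(V)$. Take $W=\theta'A$, where $1-\theta'$ is a density of mass $\eps$. Since $E_*(W)\le\int\theta'|A|^2$, we obtain $\int\theta'|A|^2\le E_\rho(V)$. On the other hand,
\[
0\le\int|V-\theta A|^2/\theta=\int\theta|A|^2-E_\rho(V).
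\]
So $V=\theta A$, and $\theta$ maximizes $\int\theta'|A|^2$. Therefore the essential supremum of $|A|$ on $\{\rho>0\}$ is at most its essential infimum on $\{\theta>0\}$.
\end{proof}

\section{The sharp bound for helicity on large subdomains}\label{sec:bound}

The goal of this section is the following theorem.

\begin{thm}\label{thm:sharp}
As $\eps\to0$,
\[
h_*(\eps)=\frac12-\frac{\eps}{4\pi^2}+\frac{\eps^2}{4\pi^4}\log\frac1\eps+O(\eps^2).
\]
\end{thm}

We first express the quotient of a pair through a scalar functional of its density. We then estimate that functional one Hopf fiber at a time.

\subsection{Reduction to a scalar problem}

Fix a unit field $U\in\HH$. For a function $f$, define
\[
J(f)=\ip{f}{(U^2+4)Gf}=4\ip f{Gf}-\ip{Uf}{GUf}.
\]

\begin{lemma}\label{lem:T}
Let $u=Gf$. Then $P(fU)=-\nabla(Uu)$ and
\begin{equation}\label{eq:T}
T(fU)=-\nabla(Uu)-2\nabla u\times U-4uU .
\end{equation}
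In particular, $\|P(fU)\|^2=\ip{Uf}{GUf}$ and $U\cdot T(fU)=-(U^2+4)Gf$.
\end{lemma}

\begin{proof}
Put $W=\curl(uU)=\nabla u\times U+2uU$. For $U'\in\HH$ we have $\ip W{U'}=2\int u\,U\cdot U'=0$, since $u$ has mean zero. So $W\in K'$. Because $U$ is a Killing field,
\[
\curl(\nabla u\times U)=-(\Delta u)U+[U,\nabla u]=-(\Delta u)U+\nabla(Uu).
\]
With $m=\int f$, it follows that
\[
fU=(\curl-2)W+\tfrac m{v_0}U-\nabla(Uu).
\]
This is the decomposition of $fU$ into $K'$, $\HH$ and gradients. Hence $R(fU)=2W$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $(\rho,V)$ be a pair of mass $\eps$ with $\Pi V=U$. Put
\[
Y=V-\theta U,\qquad Y_0=T(\rho U)+\tfrac\eps{v_0}U .
\]
Then $Y-Y_0\in K'$, and
\begin{equation}\label{eq:identity}
E_\rho(V)-2H(V)=\eps+\frac{\eps^2}{v_0}-J(\rho)+\EE,\qquad \EE=q(Y-Y_0)+\int\frac\rho\theta|Y|^2\ge0 .
\end{equation}
Moreover, any pair with quotient at least $\frac12-\eps$ can be scaled so that $\Pi V$ is a unit field $U$. It then satisfies $E_\rho(V)=v_0+O(\eps)$, $\|V-U\|^2=O(\eps)$, and
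\begin{equation}\label{eq:quotient}
\frac{H(V)}{E_\rho(V)}=\frac12-\frac{\eps-J(\rho)+\EE}{4\pi^2}+O(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $W=V-U=Y-\rho U$, which lies in $K'$. Since $\ip UY=\eps$,
\[
E_\rho(V)=v_0+\eps+\|Y\|^2+\int\frac\rho\theta|Y|^2,\qquad 2H(V)=v_0+2H(W).
\]
Let $S'$ be the component of $\rho U$ in $K'$. On $K'$, the inverse of $1-2BS$ is $1+R$. Put $W_0=-(1+R)S'$, so that $W_0+\rho U=Y_0$. Completing the square gives
\begin{align*}
\|Y\|^2-2H(W)&=q(W)+2\ip W{S'}+\|\rho U\|^2\\
&=q(W-W_0)+\|\rho U\|^2-\ip{S'}{(1+R)S'}\\
&=q(Y-Y_0)+\eps^2/v_0+\ip{\rho U}{T(\rho U)} .
\end{align*}
The last term is $-J(\rho)$ by Lemma~\ref{lem:T}. This proves \eqref{eq:identity}.

If the quotient is at least $\frac12-\eps$, then $\Pi V\neq0$ by \eqref{eq:gap}, and we may scale $V$. Put $D=E_\rho(V)-2H(V)$. Then $\frac13\|W\|^2\le q(W)\le D\le2\eps E_\rho(V)$, and
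\[
v_0\le E_\rho(V)=v_0+2H(W)+D\le v_0+3D .
\]
So $D=O(\eps)$, and the remaining statements follow.
\end{proof}

\subsection{An inequality along the Hopf fibers}

The next lemma is a form, on the circle, of the sharp one-dimensional Nash inequality of Sz.-Nagy \cite{nagy}; see also \cite{cl}. We include the short proof because we need the case of equality. Write $\cos_+s=\max\{\cos s,0\}$.

\begin{lemma}\label{lem:circle}
Every nonnegative $b\in W^{1,2}(\mathbf R/2\pi\mathbf Z)$ satisfies
\[
\int(4b^2-b'^2)\,ds\le\frac4\pi\Big(\int b\,ds\Big)^2 .
\]
Equality holds exactly for the multiples of translates of $\cos_+^2s$.
\end{lemma}

\begin{proof}
Splitting the Fourier series at frequency $\gamma^{-1/2}$ gives
\begin{equation}\label{eq:nash}
\int b^2\le\gamma\int b'^2+C\gamma^{-1/2}\Big(\int b\Big)^2\qquad(0<\gamma\le1).
\end{equation}
So the left side of the lemma attains a maximum $\mu$ among $b\ge0$ with $\int b=1$. The function $\frac2\pi\cos_+^2s$ shows that $\mu\ge4/\pi$. A maximizer satisfies $b''+4b\le\mu$ as distributions, with equality where $b>0$.

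If $b$ had no zero, integration would give $\mu=2/\pi$. So $b$ has zeros. Since $b$ is semiconcave and nonnegative, $b'=0$ at each of them. On a component of $\{b>0\}$ starting at $s_0$, therefore, $b=\frac\mu2\sin^2(s-s_0)$. That component has length $\pi$ and carries mass $\mu\pi/4\ge1$. Hence it is the only component, and $\mu=4/\pi$.
\end{proof}

Constant functions achieve only half of the constant $4/\pi$. This is the reason that an optimal hole does not close up.

To apply the lemma on $S^3$ we use the heat flow, which preserves positivity and commutes with $U$. Write $f_t=e^{t\Delta/2}f$, and let $\bar f$ be the average of $f$ along the fibers.

\begin{lemma}\label{lem:heat}
Let $0\le f\le1$ have integral $m\in(0,\frac12]$. For $m\le\tau\le1$ and $0<\gamma\le1$,
\begin{align}
J(f)-J(f_\tau)&\le\frac{m^2}{\pi^2}\log\frac\tau m+Cm^2,\label{eq:Jtau}\\
J(f)&\le\frac{m^2}{\pi^2}\log\frac1m+Cm^2,\label{eq:Jup}\\
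J(f)&\le8\ip{\bar f}{G\bar f}+Cm^2,\label{eq:Jbar}\\
X(f)&\le\gamma\|P(fU)\|^2+C\gamma^{-1/2}m^2\log\frac1m.\label{eq:X}
\end{align}
\end{lemma}

\begin{proof}
By the spectral theorem,
\[
\ip f{Gf}=\int_0^\infty\Big(\|f_t\|^2-\frac{m^2}{v_0}\Big)dt,\qquad \|P(fU)\|^2=\int_0^\infty\|Uf_t\|^2dt .
\]
The range $t\ge1$ contributes $O(m^2)$ to each integral; in particular $J(f_1)=O(m^2)$. Lemma~\ref{lem:circle}, applied on each fiber, gives $4\|f_t\|^2-\|Uf_t\|^2\le8\|\bar f_t\|^2$. Hence
\[
J(f)-J(f_\tau)\le8\int_0^\tau\|\bar f_t\|^2dt ,
\]
and $\tau=1$ yields \eqref{eq:Jbar}.

The function $\bar f_t$ solves the heat equation on the base of the fibration, whose heat kernel is at most $\frac1{4\pi t}+C$. The fibers have length $2\pi$, so
\[
\|\bar f_t\|^2\le\min\Big\{m,\ \frac{m^2}{8\pi^2t}+Cm^2\Big\}.
\]
Use the first bound for $t\le m$ and the second for $t>m$. This gives \eqref{eq:Jtau} and \eqref{eq:Jup}. The same computation with \eqref{eq:nash} in place of Lemma~\ref{lem:circle} gives \eqref{eq:X}.
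\end{proof}

\subsection{Proving Theorem~\ref{thm:sharp}}

\begin{proof}
We first construct a good pair. Let $s=\arg z_1$ and let $N_r=\{|z_2|<r\}$, a tube of volume $v_0r^2$. For a Lipschitz function $b$, put $f=b(s)1_{N_r}$, so that $\int f=\pi r^2\int b$. For $x,y\in N_r$ we have $\omega=s(x)-s(y)+O(r^2)$ and
\[
\int_{N_r}\log\tfrac1\delta\,dy=v_0r^2\big(\log\tfrac1r+O(1)\big).
\]
Averaging over the fiber through $y$ and using \eqref{eq:fiber}, we find
\begin{equation}\label{eq:tube}
\ip f{Gf}=\frac{\pi r^4}2\log\frac1r\int b^2+O(r^4).
\end{equation}

Now take $b=\frac12\cos_+^2s$ and $\rho=b(s)1_{N_r}$, with $r$ chosen so that the mass $\pi^2r^2/4$ equals $\eps$. Then $U\rho=b'(s)1_{N_r}$, and $b'$ is Lipschitz. By \eqref{eq:tube} and the case of equality in Lemma~\ref{lem:circle},
\[
J(\rho)=\frac{\pi^2r^4}8\log\frac1r+O(r^4)=\frac{\eps^2L}{\pi^2}+O(\eps^2).
\]
Let $V=\theta U+Y_0$. This field equals $U+W_0$ in the notation of the proof of Proposition~\ref{prop:identity}, so $V\in K$ and $\Pi V=U$. Both $\rho$ and $U\rho$ are bounded and supported in $N_r$, and $\int_{N_r}\alpha(x,y)^{-2}dy\le Cr$ for all $x$. Hence \eqref{eq:T} gives $|Y_0|\le Cr$. Since $\theta\ge\frac12$, we have $\EE\le Cr^2\eps=O(\eps^2)$. Using \eqref{eq:identity} and $E_\rho(V)\ge v_0$, we see that this pair has quotient at least
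\[
\frac12-\frac\eps{4\pi^2}+\frac{\eps^2L}{4\pi^4}-C\eps^2 .
\]
By Proposition~\ref{prop:relax}, this is a lower bound for $h_*(\eps)$. The matching upper bound follows from \eqref{eq:quotient} and \eqref{eq:Jup}, applied to an optimal pair.
\end{proof}

\section{Properties of optimal subdomains}\label{sec:properties}

In this section we locate the hole, first as a measure and then as a set. We then show that its boundary cannot be Lipschitz.

\begin{thm}\label{thm:shape}
Let $(\rho_j,V_j)$ be pairs of mass $\eps_j\to0$ whose quotients are at least $h_*(\eps_j)-o(\eps_j^2\log\frac1{\eps_j})$. After rotating them and scaling the fields, $V_j\to U$ in $L^2$ and $\rho_j/\eps_j\to\nu_*$ weakly as measures. If the pairs are optimal, then $\supp\rho_j\to\Gamma$ in the Hausdorff distance.
\end{thm}

\subsection{The limiting measure}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:shape}]
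We drop the index $j$. Rotate and scale so that $\Pi V=U$. Proposition~\ref{prop:identity} and Theorem~\ref{thm:sharp} give $V\to U$ and
\begin{equation}\label{eq:nearmax}
J(\rho)\ge(1-o(1))\,\eps^2L/\pi^2 .
\end{equation}
The compact group $U(2)$ preserves $U$ and acts transitively on $S^3$. So it suffices to show that every subsequential limit $\nu$ of $\nu_\eps=\rho/\eps$ is the image of $\nu_*$ under an element of $U(2)$.

Let $\rho^{(n)}(x)=\frac1{2\pi}\int\rho(e^{it}x)e^{-int}dt$ and $g_n=\ip{\rho^{(n)}}{G\rho^{(n)}}\ge0$. Then $J(\rho)=\sum_n(4-n^2)g_n$. By \eqref{eq:fiber}, for each fixed $n$,
\[
g_n=\frac1{4\pi^2}\iint\rho(x)\rho(y)\cos(n\omega)\log\frac1\delta\,dx\,dy+O(\eps^2).
\]
Put $\ell=\min\{1,\frac2L\log^+\frac1\delta\}$. Since $\rho\le1$ and $\int\log^+(\sqrt\eps/\delta)\,dy\le C\eps$,
\begin{equation}\label{eq:gn}
g_n=\frac{\eps^2L}{8\pi^2}\Big(\iint\ell\cos(n\omega)\,d\nu_\eps\,d\nu_\eps+o(1)\Big).
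\end{equation}

Now \eqref{eq:Jbar} says that $J(\rho)\le8g_0+C\eps^2$. With \eqref{eq:nearmax}, this forces $\iint\ell\,d\nu_\eps\,d\nu_\eps\to1$. But $0\le\ell\le1$, and $\ell\to0$ uniformly where $\delta$ is bounded below. So $\nu$ is carried by a single fiber, and we regard it as a measure on the circle. The integral in \eqref{eq:gn} then tends to $|\hat\nu(n)|^2$, where $\hat\nu(n)=\int e^{-ins}d\nu$.

Discarding the nonpositive terms with $|n|>n_0$ from $J(\rho)$, we obtain
\[
\sum_{|n|\le n_0}(4-n^2)|\hat\nu(n)|^2\ge8\qquad\text{for every }n_0\ge2 .
\]
Hence $\nu=b\,ds$ with $b\in W^{1,2}$, $\int b=1$ and $\int(4b^2-b'^2)\ge4/\pi$. Lemma~\ref{lem:circle} finishes the proof.
\end{proof}

\subsection{The hole has no tail}

Weak convergence still allows a very thin tail that joins the two ends of the needle, which would turn the subdomain into a solid torus. To exclude this we need a nondegeneracy statement in the spirit of Alt and Caffarelli \cite{ac}. We prove it by an iteration of De Giorgi's type.

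Let $(\rho,V)$ be an optimal pair with $\Pi V=U$, and take $\lambda$, $A$ and $c$ from Proposition~\ref{prop:EL}. Then $0\le\lambda-2\le C\eps$. Put
\[
S=\rho A,\qquad a=A-U,\qquad \beta=1-c^2 .
\]
Since $c^2(v_0-\eps)\le\int\theta|A|^2=E_\rho(V)=v_0+O(\eps)$, we have
\begin{equation}\label{eq:easy}
\beta\ge-C\eps,\qquad |S|\le2\rho .
\end{equation}
From $A=V+S$ and $\curl A=\lambda V$ we read off $PA=PS$ and $\Pi A=\frac\lambda2U$, and we see that the component of $A$ in $K'$ is $-R_\lambda S$. Thus
\begin{equation}\label{eq:a}
a=\big(\tfrac\lambda2-1\big)U+T_\lambda S,\qquad \lambda BS(V)=\tfrac\lambda2U-R_\lambda S .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\eta:S^3\to[0,1]$ have Lipschitz constant at most $\kappa$, where $\kappa\ge1$, and let its support lie in a measurable set $D$. Suppose that $F=a-T_\lambda(1_DS)$ satisfies $|F|\le\Phi\le1$ on $\supp\eta$. Then
\[
(\beta-C\Phi)\int\eta^2\rho+\tfrac14\|P(\eta S)\|^2+\tfrac15\int\eta^2\rho|a|^2\le C\kappa^2X(1_D\rho).
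\]
\end{lemma}

\begin{proof}
Abbreviate
\[
Z=\eta S,\quad S_D=1_DS,\quad m=\int\eta^2\rho,\quad I=\int\eta^2\rho|a|^2,\quad \Sigma=\kappa^2X(1_D\rho)+\Phi m .
\]
Where $\rho>0$ we have $\beta\le1-|A|^2=|a|^2-2A\cdot a$. Multiplying by $\eta^2\rho$ and integrating,
\[
\beta m\le I-2\ip{\eta^2S}{a}.
\]
The double commutator $[\eta,[\eta,T_\lambda]]$ has kernel $O(\kappa^2\alpha^{-1})$. Therefore
\begin{align*}
\ip{\eta^2S}a&=\ip Z{T_\lambda Z}+\tfrac12\ip{S_D}{[\eta,[\eta,T_\lambda]]S_D}+\ip{\eta^2S}F\\
&=\|PZ\|^2-\ip Z{R_\lambda Z}+O(\Sigma).
\end{align*}
With $f=\eta\rho$ we have $Z=fU+fa$ and $\|fa\|^2\le I$. By Lemma~\ref{lem:kernels},
\[
|\ip Z{R_\lambda Z}|\le|\ip{fU}{R_\lambda(fU)}|+|\ip{fa}{R_\lambda(Z+fU)}|\le C\Sigma+\tfrac1{10}I .
\]
Together these give
\begin{equation}\label{eq:loc1}
\beta m+2\|PZ\|^2\le\tfrac65I+C\Sigma .
\end{equation}

On the other hand, $\eta a=PZ-R_\lambda Z+[\eta,T_\lambda]S_D+\eta F$, and $[\eta,T_\lambda]$ has kernel $O(\kappa\alpha^{-2})$. Using \eqref{eq:riesz} and $\rho\le1$, we obtain
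\begin{equation}\label{eq:loc2}
I\le\tfrac54\|PZ\|^2+C\Sigma .
\end{equation}
Add $\frac75$ times \eqref{eq:loc2} to \eqref{eq:loc1}.
\end{proof}

The next lemma shows that the threshold $c$ lies below $1$ by much more than $\eps$. The field that the needle produces far away is only of size $\eps$, so it cannot bring $|A|$ down to the threshold there.

\begin{lemma}\label{lem:threshold}
For small $\eps$ we have $X(\rho)\le C\eps^2L$ and $\frac1{25}\eps L\le\beta\le C\eps L$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:sharp} and \eqref{eq:quotient},
\begin{equation}\label{eq:Jopt}
J(\rho)\ge\eps^2L/\pi^2-C\eps^2>0 .
\end{equation}
So $\|P(\rho U)\|^2\le4\ip\rho{G\rho}\le CX(\rho)$. Then \eqref{eq:X}, with a small fixed $\gamma$, gives $X(\rho)\le C\eps^2L$. Apply Lemma~\ref{lem:local} with $\eta=1$, $D=S^3$ and $\Phi=O(\eps)$. With \eqref{eq:easy}, it gives $\beta\le C\eps L$ and $\|PS\|^2\le C\eps^2L$. Hence, by \eqref{eq:a} and Lemma~\ref{lem:kernels},
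\[
\|a\|\le C\eps\sqrt L,\qquad \int\rho|a|\le C\eps^{3/2}\sqrt L .
\]

For the lower bound, let $\tau=\eps^{1/4}$ and $f=\rho_{2\tau}$. The standard heat kernel estimate gives $\|f\|_{W^{2,2}}\le C\eps\tau^{-7/4}$. Since $W^{2,2}\subset L^\infty$,
\[
\|f\|_\infty+\|T_\lambda(fU)\|_\infty\le C\eps^{9/16}.
\]
Note that $\frac9{16}+\frac32>2$. Proposition~\ref{prop:EL} says that $\theta(|A|^2-c^2)\ge0$, so
\[
0\le\int f\theta\,\big(\beta+2U\cdot a+|a|^2\big)=\beta\eps+2\ip{fU}a+O(\eps^2).
\]
Now use \eqref{eq:a}, the relation $S=\rho U+\rho a$, the bound $\|T_\lambda-T\|\le C\eps$, and $\|f\|\le\|\rho\|\le\sqrt\eps$. With Lemma~\ref{lem:T}, they give
\[
\ip{fU}a=\ip{fU}{T(\rho U)}+O(\eps^2)=-J(\rho_\tau)+O(\eps^2).
\]
Finally, \eqref{eq:Jtau} and \eqref{eq:Jopt} give $J(\rho_\tau)\ge\frac{\eps^2}{\pi^2}\log\frac1\tau-C\eps^2$. Therefore $\beta\ge\eps L/2\pi^2-C\eps$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:shape}]
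Rotate so that $\rho/\eps\to\nu_*$. Every point of $\Gamma$ is then a limit of points of $\supp\rho$. Fix $d\in(0,1)$. We must show that, far enough along the sequence, $\rho$ vanishes at distance greater than $2d$ from $\Gamma$. Constants may now depend on $d$. For $k\ge0$ put
\[
D_k=\{\dist(\cdot,\Gamma)>(2-2^{-k})d\},\qquad \mu_k=\frac1\eps\int_{D_k}\rho,\qquad x_k=\frac{X(1_{D_k}\rho)}{\eps^2L}.
\]
We know that $\mu_0\to0$ and that $x_0\le C$.

Choose $\eta_k$ equal to $1$ on $D_{k+1}$, with Lipschitz constant at most $C2^k$, and supported at distance at least $2^{-k-2}d$ from the complement of $D_k$. For $i<k$, its support is at distance at least $2^{-i-3}d$ from $D_i\setminus D_{i+1}$. By \eqref{eq:a} and the kernel bound for $T_\lambda$, the field $F=a-T_\lambda(1_{D_k}S)$ satisfies
\[
|F|\le C\eps\Big(1+\sum_{i<k}8^i\mu_i\Big)\qquad\text{on }\supp\eta_k .
\]
Suppose that the sum is at most $1$. By Lemma~\ref{lem:threshold}, the coefficient $\beta-C\Phi$ in Lemma~\ref{lem:local} is then at least $\eps L/50$, once $\eps$ is small (independently of $k$). Since $\eta_k\rho U=\eta_kS-\eta_k\rho a$, that lemma gives
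\[
\eps^2L\,\mu_{k+1}+\|P(\eta_k\rho U)\|^2\le C4^k\eps^2L\,x_k .
\]
Next apply \eqref{eq:X} to $\eta_k\rho$. Its integral $m$ is at most $\eps\mu_k$, so $m^2\log\frac1m\le C\eps^2L\,\mu_k^{3/2}$. We conclude that, for some $C_0\ge1$ and all $0<\gamma\le1$,
\begin{equation}\label{eq:iterate}
\mu_{k+1}\le C_04^kx_k,\qquad x_{k+1}\le C_0\gamma\,4^kx_k+C_0\gamma^{-1/2}\mu_k^{3/2}.
\end{equation}

For $k=0$ the sum is empty. Taking $\gamma=\mu_0$ shows that $x_1\to0$. Applying this fact with $d/2$ in place of $d$, we find that $x_0\to0$ as well.

We claim that, for a suitable fixed $\sigma\in(0,\frac12]$ and all $k$,
\[
\mu_k\le\sigma\,64^{-k},\qquad x_k\le\frac{\sigma}{64C_0}\,256^{-k}.
\]
Far along the sequence this holds for $k=0$. Assume it holds up to $k$. Then $\sum_{i<k}8^i\mu_i\le1$, so \eqref{eq:iterate} applies, and its first inequality gives the bound for $\mu_{k+1}$. In the second take $\gamma=4^{-k}/(512C_0)$. The first term is then at most half of the required bound for $x_{k+1}$. The second term is at most $C\sigma^{3/2}256^{-k}$, which is at most the other half if $\sigma$ is small in terms of $C_0$. This proves the claim.

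Hence $\mu_k\to0$ as $k\to\infty$, and $\rho=0$ almost everywhere on $\bigcap_kD_k$.
\end{proof}

\subsection{No Lipschitz subdomain is optimal}

\begin{thm}\label{thm:none}
There is an $\eps_0>0$ such that, for $0<\eps<\eps_0$, no subdomain of $S^3$ with Lipschitz boundary and volume $2\pi^2-\eps$ maximizes $h$ among subdomains of that volume. In particular, no smooth subdomain does.
\end{thm}

To pass from smooth to Lipschitz boundaries we use two facts about a Lipschitz subdomain $\Omega\ne S^3$. They are due to Dahlberg \cite{dahlberg} and to Jerison and Kenig \cite{jk} in Euclidean space, and to Mitrea and Taylor \cite{mt} on Riemannian manifolds.
\begin{enumerate}
\item Let $g\in W^{1,2}(\Omega)$ be harmonic, with Neumann data in $L^2(\partial\Omega)$. Then the nontangential maximal function of $\nabla g$ lies in $L^2(\partial\Omega)$, and $\nabla g$ has nontangential limits almost everywhere. Their normal part is the Neumann data, and their tangential part is the gradient of the trace of $g$.
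\item Harmonic measure is absolutely continuous with respect to area. A harmonic function whose nontangential maximal function lies in $L^2(\partial\Omega)$ is the integral of its boundary values against harmonic measure.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Suppose that $h(\Omega)=h_*(\eps)$. Since $BS$ is compact, some fluid knot $V$ attains $h(\Omega)$. With $\rho=1_{S^3\setminus\Omega}$ it forms an optimal pair, and we keep the notation of the previous subsection.

Fix a neighborhood $\mathcal N$ of $\Gamma$ on which $s=\arg z_1$ is single-valued and $|\nabla s-U|\le\frac18$. By Theorem~\ref{thm:shape}, if $\eps$ is small then, after a rotation, the closure of $S^3\setminus\Omega$ lies in $\mathcal N$. By Lemma~\ref{lem:threshold}, $c\ge\frac12$. Put $B=\lambda BS(V)$, so that $A=B+\nabla g$. By \eqref{eq:a} and Lemma~\ref{lem:kernels}, $B$ is continuous and
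\[
|B-U|\le C\eps+C\sup_x\int\alpha(x,y)^{-2}\rho(y)\,dy\le C\eps^{1/3}.
\]
So on $\mathcal N$ the function $u=s+g$ is nearly a potential for $A$:
\begin{equation}\label{eq:potential}
A=\nabla u+Z,\qquad Z=B-\nabla s\ \text{ continuous},\qquad |Z|\le\tfrac14 .
\end{equation}
In $\Omega$ we have $A=V$ and $|A|\ge c$. There $g$ is harmonic, with Neumann data $-B\cdot\hat n$.

If $\partial\Omega$ is smooth, we are done. At a maximum of $u$ on $\partial\Omega$, the vector $\nabla u$ is normal to the boundary while $A$ is tangent to it. Hence $|A|\le|Z|<c$ at that point, a contradiction.

For a Lipschitz boundary, we first show that
\begin{equation}\label{eq:limit}
|A(x)|\to c\qquad\text{uniformly as }x\to\partial\Omega\text{ within }\Omega .
\end{equation}
On the complement of $\Omega$ we have $|B+\nabla g|\le c$, so $g$ is Lipschitz there up to the boundary. In a chart, translate the boundary graph into the complement. On almost every translate, the tangential part of $B+\nabla g$ has length at most $c$. This convex condition passes to the weak limit as the translation tends to zero. The traces of $g$ from the two sides agree, and the normal part of $A$ from inside $\Omega$ vanishes. So by (1), the boundary values of $A$ from inside have length at most $c$.

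Write all fields in an orthonormal frame of $\HH$. The frame consists of Killing fields, so the components of $\nabla g$ are harmonic in $\Omega$. If $w_x$ denotes harmonic measure, then (2) gives
\[
A(x)=\int A\,dw_x+\Big(B(x)-\int B\,dw_x\Big).
\]
The first term has length at most $c$. The second tends to zero at the boundary, because $B$ is continuous and Lipschitz domains are regular for the Dirichlet problem. Since $|A|\ge c$ in $\Omega$, this proves \eqref{eq:limit}. In particular, $u$ is Lipschitz near $\partial\Omega$.

Let $x_0$ be a maximum of $u$ on $\partial\Omega$. In normal coordinates at $x_0$, dilate $\Omega$ by $1/r$ and consider $(u(rx)-u(0))/r$. Along a sequence $r\to0$, the domains converge to a Lipschitz epigraph $\Omega_\infty\subset\mathbf R^3$. The functions converge locally uniformly to a function $u_\infty$ that is harmonic in $\Omega_\infty$, with
\[
u_\infty(0)=0,\qquad u_\infty\le0\ \text{ on }\partial\Omega_\infty .
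\]
By interior estimates, the fields $A(rx)$ converge inside $\Omega_\infty$ to $A_\infty=\nabla u_\infty+Z(x_0)$. This field is harmonic, and by \eqref{eq:limit} it has constant length $c$. Since $\Delta|A_\infty|^2=2|\nabla A_\infty|^2$, it is constant.

The field $1_{\Omega_\infty}A_\infty$ is divergence-free, being a bounded limit of divergence-free fields. So $\Omega_\infty$ is invariant under translation along $A_\infty$, and the line through $0$ in that direction lies in $\partial\Omega_\infty$. Along this line $u_\infty$ increases, since
\[
A_\infty\cdot\big(A_\infty-Z(x_0)\big)\ge c\,(c-\tfrac14)>0 .
\]
This contradicts $u_\infty\le0$ on $\partial\Omega_\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by measuring the two kinds of subdomain considered in \cite{parsley} against Theorem~\ref{thm:sharp}.

\begin{example}
Let $\Omega$ be the exterior of a round ball of volume $\eps$, as in the solar model, and let $\rho$ be the characteristic function of the ball. If $U_1,U_2,U_3$ is an orthonormal frame of $\HH$, then $\sum U_i^2=\Delta$. So Lemma~\ref{lem:T} gives $\sum\|P(\rho U_i)\|^2=\eps-\eps^2/v_0$. Rotations about the center of the ball permute the unit fields of $\HH$ transitively, so the three terms are equal. Since $X(\rho)=O(\eps^{5/3})$, we have $J(\rho)=-\eps/3+O(\eps^{5/3})$. Then \eqref{eq:quotient} gives
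\[
h(\Omega)\le\frac12-\frac{\eps}{3\pi^2}+O(\eps^{5/3}).
\]
A round hole therefore falls short already at first order. \hfill$\Diamond$
\end{example}

\begin{example}
Let $\Omega$ be the solid torus $\{|z_2|\ge r\}$, so that $\eps=v_0r^2$, and put $\rho=1_{N_r}$. Whatever the unit field $U$, formula \eqref{eq:tube} with $b=1$ gives
\[
J(\rho)\le4\ip\rho{G\rho}=\frac{\eps^2L}{2\pi^2}+O(\eps^2).
\]
By \eqref{eq:quotient}, this bounds $h(\Omega)$ from above.

For a lower bound, use the coordinates $t=|z_2|^2$, $s=\arg z_1$ and $\varphi=\arg z_2$. The field $V=v_1(t)\partial_s+v_2(t)\partial_\varphi$ is the curl of the field dual to $\frac12(\int_t^1v_2)\,ds+\frac12(\int_0^tv_1)\,d\varphi$. Hence
\[
H(V)=v_0\int_0^1v_2(t)\int_0^tv_1(t')\,dt'\,dt,\qquad \|V\|^2=v_0\int_0^1\big((1-t)v_1^2+tv_2^2\big)\,dt .
\]
On $\Omega$ take $v_1=1$ and $v_2=1-r^2/t$. With $I=\int_{r^2}^1(t-r^2)^2t^{-1}dt$, the quotient of this fluid knot is
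\[
\frac{I}{I+\frac12(1-r^2)^2}=\frac12-\frac{r^2}2+\frac{r^4}2\log\frac1{r^2}+O(r^4).
\]
The two bounds agree, and so
\[
h(\Omega)=\frac12-\frac\eps{4\pi^2}+\frac{\eps^2}{8\pi^4}\log\frac1\eps+O(\eps^2).
\]
The solid torus is optimal to first order, but it gains only half of the logarithmic term that the needle gains. \hfill$\Diamond$
\end{example}

\end{document}
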